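\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theoint}[lemma]{Theorem}

\newcommand{\lin}{\textsc{l}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\nang}{\nabla^{\perp}}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\title[A short proof of the existence of the scattering profile]{A short proof of the existence of the scattering profile for the energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts, Kenig and Merle proved that a bounded global solution of the focusing energy-critical wave equation in dimension $3$, $4$ or $5$ approaches a free wave outside every forward light cone. We give a short, direct proof of this theorem. Besides the Cauchy theory, it uses three virial type identities and the monotonicity of the Morawetz action. It needs no profile decomposition and no radiation fields.
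\end{abstract}

\maketitle

\section{Introduction}
Let $N\in\{3,4,5\}$. This note is about the long-time behaviour of real-valued solutions to the focusing energy-critical wave equation
\begin{equation}
\label{NLW}
\left\{\begin{aligned}
\partial_t^2u-\Delta u&=|u|^{\frac{4}{N-2}}u\\
\vec u(0)&=(u_0,u_1)\in \HHH,
\end{aligned}\right.
\end{equation}
where $\vec u=(u,\partial_tu)$ and $\HHH=\hdot(\RR^N)\times L^2(\RR^N)$.

Small solutions of \eqref{NLW} scatter, whereas nonzero stationary solutions and their Lorentz transforms do not. The soliton resolution problem asks whether a global solution that stays bounded in $\HHH$ splits, for large times, into such traveling waves and a solution of the linear equation
\begin{equation}
\label{LW}
\partial_t^2v_{\lin}-\Delta v_{\lin}=0,\qquad \vec v_{\lin}(0)=(v_0,v_1)\in\HHH.
\end{equation}
The linear term was constructed by Duyckaerts, Kenig and Merle \cite{DKM19}:

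\begin{theo}
\label{T:main}
Suppose that $u$ solves \eqref{NLW} on $[0,+\infty)\times\RR^N$ and that
\begin{equation}
\label{bounded}
M:=\sup_{t\geq0}\|\vec u(t)\|_{\HHH}<\infty.
\end{equation}
Then \eqref{LW} has a solution $v_{\lin}$ such that, for every $A\in\RR$,
\begin{equation}
\label{conclusion}
\lim_{t\to+\infty}\int_{|x|\geq t+A}\Big(|\nabla_{t,x}(u-v_{\lin})|^2+\frac{u^2}{|x|^2}+|u|^{\frac{2N}{N-2}}\Big)(t,x)\,dx=0.
\end{equation}
\end{theo}

Theorem \ref{T:main} is an input to the soliton resolution along a sequence of times of Duyckaerts, Jia, Kenig and Merle \cite{DJKM17}, and to the recent work of Chen, Holmer and Shen \cite{CHS26} on the resolution for all times. As far as we know, the proof in \cite{DKM19} has remained the only one without a symmetry assumption. It argues by contradiction at the critical value of $A$. It shows that the corresponding cone has finitely many singular directions, finds a concentrating profile in each of them through the decomposition of Bahouri and G\'erard \cite{BaGe99}, and excludes this profile using defect measures and virial identities. Friedlander's radiation fields are used throughout.

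Our purpose is to give a direct proof. Call data \emph{almost outgoing} if $(\partial_t+\partial_r)u$, the angular gradient of $u$ and $u/|x|$ are small in $L^2$, and the potential energy is small. Such data may be large in $\HHH$. We prove two facts:
\begin{itemize}
\item almost outgoing data scatter forward in time (Proposition \ref{P:scatter});
\item for small $\delta$ and large $T$, a bounded solution is almost outgoing in the whole region $\{|x|>t-\delta T\}$ at some time $t\in[T,2T]$ (Proposition \ref{P:outgoing} and its proof).
\end{itemize}
By finite speed of propagation, one such time controls the solution outside a cone at all later times.

Several ideas come from earlier works. The plan of truncating the solution near the light cone at a well-chosen time, and showing that the truncated data scatter, is that of the radial case \cite{DKM12,DKM13}, where it is carried out with radial profile decompositions. Our two propositions are spherical counterparts of arguments in \cite[Sections 6 and 7]{DKM19}. There, averaged virial identities make $(\partial_t+\partial_{x_1})u$ and the transverse derivatives small near one point of the critical cone, and this smallness is shown to imply dispersion. Using the radial direction and a time interval of length $T$ treats all directions at once, and this is what removes the need for a critical cone.

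The monotone quantity in Proposition \ref{P:scatter} is the sum of the energy and of the action of Morawetz \cite{Mo68}. Up to a factor, it is the inward energy studied by R.~Shen \cite{Sh19a,Sh19b} for defocusing equations. The passage from small potential energy to Strichartz bounds is familiar from the defocusing theory \cite{ShSt94,BaSh98,BaGe99}. Outgoing conditions also appear in the channel of energy argument of \cite{DJKM17}, and in the construction of large radial global solutions by Beceanu and Soffer \cite{BeSo16}.

\medskip

The note is organized as follows. Section \ref{S:prelim} states the standard facts that we use: the dispersive and Strichartz estimates, the Cauchy theory, and the local conservation laws. The two propositions are proved in Sections \ref{S:scatter} and \ref{S:virial}, which are independent of each other. In Section \ref{S:end} we combine them, and use weak compactness to obtain a free wave that does not depend on $A$. Appendix \ref{A:identities} justifies the conservation laws at the regularity of the energy space.

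\section{Preliminaries and notations}
\label{S:prelim}
We set $p=\frac{N+2}{N-2}$, $2^*=\frac{2N}{N-2}$, $\RR_+=[0,+\infty)$, and
$$r=|x|,\qquad \partial_r=\frac xr\cdot\nabla,\qquad \nang=\nabla-\frac xr\,\partial_r,\qquad \partial_+=\partial_t+\partial_r,$$
so that $|\nabla f|^2=(\partial_rf)^2+|\nang f|^2$. An integral with no domain is taken over $\RR^N$. We use freely the Hardy and Sobolev inequalities
$$\|f/r\|_{L^2}+\|f\|_{L^{2^*}}\leq C\|\nabla f\|_{L^2}.$$
The failure of $(f,g)\in\HHH$ to be outgoing is measured by the density
\begin{equation}
\label{defrho}
\rho(f,g)=(g+\partial_rf)^2+|\nang f|^2+\frac{f^2}{r^2}+|f|^{2^*}.
\end{equation}

\subsection{Linear wave equation}
We write $S_{\lin}(t)(v_0,v_1)=v_{\lin}(t)$ and $\vec S_{\lin}(t)(v_0,v_1)=\vec v_{\lin}(t)$ for the solution of \eqref{LW}. The group $\vec S_{\lin}(t)$ is unitary on $\HHH$, and every solution of \eqref{LW} satisfies
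\begin{equation}
\label{decay}
\lim_{t\to+\infty}\|v_{\lin}(t)/r\|_{L^2}+\|v_{\lin}(t)\|_{L^{2^*}}=0.
\end{equation}
Indeed, by density we may assume that the Fourier transforms of $v_0$ and $v_1$ belong to $C_0^\infty(\RR^N\setminus\{0\})$. Then $v_{\lin}(t)$ is bounded in $L^2$, and $\|v_{\lin}(t)\|_{L^\infty}=\OOO(t^{-\frac{N-1}{2}})$ by the dispersive estimate. H\"older's inequality gives the decay in $L^{2^*}$. For the other term, let $t\to+\infty$ and then $R\to+\infty$ in
$$\|v_{\lin}(t)/r\|_{L^2}^2\leq CR^{N-2}\|v_{\lin}(t)\|_{L^\infty}^2+R^{-2}\|v_{\lin}(t)\|_{L^2}^2.$$

\subsection{Strichartz estimates}
Assume that
\begin{equation}
\label{admissible}
2<q\leq\infty,\qquad \frac1q+\frac Ns=\frac{N-2}{2}.
\end{equation}
If $\partial_t^2z-\Delta z=F$ on an interval $I$ containing $0$, then (see \cite{GiVe95})
\begin{equation}
\label{Strichartz}
\|z\|_{L^q(I,L^s)}\leq C_q\big(\|\vec z(0)\|_{\HHH}+\|F\|_{L^1(I,L^2)}\big).
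\end{equation}
The pairs $(\infty,2^*)$ and $(p,2p)$ satisfy \eqref{admissible}. We set $S(I)=L^p(I,L^{2p})$, so that $\big\||z|^{p}\big\|_{L^1(I,L^2)}=\|z\|_{S(I)}^p$.

\subsection{Cauchy theory for the critical nonlinear wave equation}
We need both signs of the nonlinearity:
\begin{equation}
\label{NLWpm}
\partial_t^2u-\Delta u=\iota|u|^{p-1}u,\qquad \vec u(0)=(f,g)\in\HHH,\qquad \iota\in\{+1,-1\}.
\end{equation}
A solution on $I$ satisfies Duhamel's formula, with $\vec u\in C^0(I,\HHH)$ and $u\in S(J)$ for every compact interval $J\subset I$. Its energy density and Lagrangian density are
$$e=\frac12(\partial_tu)^2+\frac12|\nabla u|^2-\frac{\iota}{2^*}|u|^{2^*},\qquad
\ell=\frac12(\partial_tu)^2-\frac12|\nabla u|^2+\frac{\iota}{2^*}|u|^{2^*}.$$
The following facts are standard, and their proofs do not depend on $\iota$ (see \cite{ShSt94} and \cite[Section 2]{KeMe08}).

\begin{theoint}
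\label{T:Cauchy}
Equation \eqref{NLWpm} has a unique maximal forward solution $u$, defined on an interval $[0,T_+)$, with the following properties.
\begin{enumerate}
\item\label{I:local} The energy $\int e\,dx$ is constant. If $u\in S([0,T_+))$, then $T_+=+\infty$.
\item\label{I:small} There is $\eta_0>0$, depending only on $N$, such that if
$$\eta:=\|S_{\lin}(\cdot)(f,g)\|_{S(\RR_+)}\leq\eta_0,$$
then $T_+=+\infty$, $\sup_{t\geq0}\|\vec u(t)\|_{\HHH}\leq\|(f,g)\|_{\HHH}+C\eta^p$, and $u$ scatters: $\vec S_{\lin}(-t)\vec u(t)$ converges in $\HHH$ as $t\to+\infty$.
\item\label{I:FSP} If the data of two solutions agree for $|x|>R$, where $R>0$, then the solutions agree for $|x|>R+t$, $t\geq0$, as long as both exist.
\end{enumerate}
\end{theoint}

No bound on $\|(f,g)\|_{\HHH}$ is needed in \eqref{I:small}. Indeed, by \eqref{Strichartz}, the Duhamel map is a contraction of the ball of radius $2\eta$ in $S(\RR_+)$. The nonlinearity then has norm at most $(2\eta)^p$ in $L^1(\RR_+,L^2)$, which gives the stated conclusions.

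\subsection{Local conservation laws}
The next identities are classical. A proof is given in Appendix \ref{A:identities}.

\begin{lemma}
\label{L:identities}
Let $u$ solve the equation in \eqref{NLWpm} on a compact interval $I$. Let $\phi,\psi:I\times\RR^N\to\RR$ and $X:I\times\RR^N\to\RR^N$ be smooth. Assume that $\phi$, $X$ and their first derivatives are bounded, and that $(1+r)(|\psi|+|\nabla_{t,x}\psi|)$ is bounded. Then, summing over repeated indices,
\begin{align}
\label{id1}
\frac{d}{dt}\int\phi\,e&=\int\partial_t\phi\;e-\int\partial_tu\,\nabla\phi\cdot\nabla u,\\
\label{id2}
\frac{d}{dt}\int\partial_tu\,X\cdot\nabla u&=\int\partial_tu\,\partial_tX\cdot\nabla u-\int\partial_kX_j\,\partial_ju\,\partial_ku-\int\ell\,\Div X,\\
\label{id3}
\frac{d}{dt}\int\psi\,u\,\partial_tu&=\int u\,\big(\partial_t\psi\,\partial_tu-\nabla\psi\cdot\nabla u\big)\\
\notag
&\qquad+\int\psi\,\big((\partial_tu)^2-|\nabla u|^2+\iota|u|^{2^*}\big).
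\end{align}
\end{lemma}

\section{Scattering for almost outgoing data}
\label{S:scatter}
This section shows that the small data theory applies to almost outgoing data.

\begin{prop}
\label{P:scatter}
For every $K>0$ there is $\eps>0$ with the following property. If $(f,g)\in\HHH$ satisfies
\begin{equation}
\label{outgoing}
\|(f,g)\|_{\HHH}\leq K\quad\text{and}\quad\int\rho(f,g)\,dx\leq\eps,
\end{equation}
then $\|S_{\lin}(\cdot)(f,g)\|_{S(\RR_+)}\leq\eta_0$.
\end{prop}

\begin{proof}
We compare the free wave with a solution of the \emph{defocusing} equation, for which the Morawetz action controls the $L^{2^*}$ norm. Let $z$ be the maximal solution of
$$\partial_t^2z-\Delta z=-|z|^{p-1}z,\qquad\vec z(0)=(f,g),$$
defined on $[0,T_+)$, and let $E$ be its energy. Only the local theory of this equation will be used. We assume $\eps\leq1$.

\EMPH{Step 1. Monotonicity}
We check that
$$m(t)=\int\partial_tz\,\Big(\partial_rz+\frac{N-1}{2r}z\Big)$$
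is nonincreasing. For $\sigma>0$, the function $w=\sqrt{r^2+\sigma^2}$ is convex, and
\begin{align*}
\Delta w&=\frac{N-1}{w}+\frac{\sigma^2}{w^3}\geq0,\\
\Delta^2w&=-\frac{(N-1)(N-3)}{w^3}-\frac{6(N-3)\sigma^2}{w^5}-\frac{15\sigma^4}{w^7}\leq0.
\end{align*}
Add \eqref{id2} and \eqref{id3}, with $\iota=-1$, $X=\nabla w$ and $\psi=\frac12\Delta w$. After an integration by parts,
\begin{multline*}
\frac{d}{dt}\int\partial_tz\,\Big(\nabla w\cdot\nabla z+\frac12z\Delta w\Big)\\
=-\int\partial_j\partial_kw\,\partial_jz\,\partial_kz-\frac1N\int|z|^{2^*}\Delta w+\frac14\int z^2\Delta^2w\leq0.
\end{multline*}
Since $|\nabla w|\leq1$ and $0\leq\Delta w\leq N/r$, the integral on the left tends to $m(t)$ as $\sigma\to0$, by dominated convergence. Hence $m$ is nonincreasing.

\EMPH{Step 2. The potential energy stays small}
From $\int\frac zr\,\partial_rz=-\frac{N-2}{2}\int\frac{z^2}{r^2}$ we get
$$\int\Big(\partial_rz+\frac{N-1}{2r}z\Big)^2=\int(\partial_rz)^2-\frac{(N-1)(N-3)}{4}\int\frac{z^2}{r^2}\leq\int|\nabla z|^2.$$
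Thus $|m(t)|\leq\frac12\int(\partial_tz)^2+\frac12\int|\nabla z|^2$. By Step 1, for all $t\in[0,T_+)$,
\begin{equation}
\label{potential}
\begin{aligned}
\frac1{2^*}\int|z(t)|^{2^*}&\leq E+m(t)\leq E+m(0)\\
&=\int\Big(\frac12(g+\partial_rf)^2+\frac12|\nang f|^2+\frac{|f|^{2^*}}{2^*}+\frac{N-1}{2}\,\frac{fg}{r}\Big)\\
&\leq(1+2K)\sqrt\eps.
\end{aligned}
\end{equation}

\EMPH{Step 3. Strichartz bound}
Since $p>2$, we can fix a pair $(q,s)$ satisfying \eqref{admissible} with $q<p$. Let $\theta=1-q/p\in(0,1)$ and $y(T)=\|z\|_{S([0,T])}$ for $T<T_+$. By H\"older's inequality, \eqref{potential} and \eqref{Strichartz},
$$y(T)\leq\|z\|_{L^\infty([0,T],L^{2^*})}^{\theta}\|z\|_{L^q([0,T],L^s)}^{1-\theta}\leq C_K\,\eps^{\gamma}\big(1+y(T)^p\big)^{1-\theta},$$
where $\gamma=\theta/(2\cdot2^*)$ and $C_K$ depends only on $K$ and $N$. Take $\eps$ so small that $2C_K\eps^\gamma<1$. Then $y$ never takes the value $1$. As $y$ is continuous and $y(0)=0$, it follows that $y(T)\leq2C_K\eps^\gamma$ for all $T<T_+$. Hence $T_+=+\infty$. Applying \eqref{Strichartz} to $z-S_{\lin}(\cdot)(f,g)$, we obtain
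$$\|S_{\lin}(\cdot)(f,g)\|_{S(\RR_+)}\leq2C_K\eps^\gamma+C(2C_K\eps^\gamma)^p,$$
which is at most $\eta_0$ if $\eps$ is small enough.
\end{proof}

\section{Virial type identities near the wave cone}
\label{S:virial}
We now find a time at which the exterior part of $u$ is almost outgoing.

\begin{prop}
\label{P:outgoing}
Let $u$ satisfy the assumptions of Theorem \ref{T:main}. There is $K>0$, depending only on $M$ and $N$, with the following property. For all $\eps>0$ and $A\in\RR$, there exist $t_0>|A|$ and $(f,g)\in\HHH$ satisfying \eqref{outgoing} such that
\begin{equation}
\label{agree}
(f,g)=\vec u(t_0)\quad\text{on }\{|x|>t_0+A\}.
\end{equation}
\end{prop}

\begin{proof}
In this proof, the constants implicit in $\lesssim$ and $\OOO$ depend only on $M$ and $N$. Fix smooth functions $\chi,\zeta:\RR\to[0,1]$ such that $\chi=1$ on $[-1,1]$, $\chi=0$ outside $(-2,2)$, $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[-\frac12,+\infty)$.

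\EMPH{Step 1. Choice of a shell}
By Hardy's inequality, the data $(1-\chi(2r/h))(u_0,u_1)$ tend to $0$ in $\HHH$ as $h\to+\infty$. By \eqref{Strichartz} and Theorem \ref{T:Cauchy}, the corresponding solutions of \eqref{NLW} are global for large $h$, tend to $0$ in $L^\infty(\RR_+,\HHH)$, and agree with $u$ for $r>t+h$.

Let $\delta\in(0,\frac14]$, to be chosen at the end of the proof. By the preceding observation, we can fix $h>2|A|$ so large that
\begin{equation}
\label{far}
\sup_{t\geq0}\int_{r>t+h}\Big(|\nabla u(t)|^2+\rho(\vec u(t))\Big)\,dx\leq\delta.
\end{equation}
Set $T=h/\delta$. From now on $t\in[T,2T]$, and
$$\Sigma_t=\big\{x\in\RR^N:\ |r-t|\leq2h\big\}.$$
Note that $T/2\leq r\leq3T$ on $\Sigma_t$. We claim that
\begin{equation}
\label{L2}
\int_{\Sigma_t}u(t)^2\,dx\lesssim h^2.
\end{equation}
Let $R=t+2h$ and $r\in[t-2h,R]$. Since $u(t)\in\hdot$, we have $u(t,r\omega)=-\int_r^{+\infty}\partial_ru(t,s\omega)\,ds$ for almost every $\omega\in S^{N-1}$. Split this integral at $R$ and apply the Cauchy--Schwarz inequality to each part:
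\begin{multline*}
r^{N-1}u(t,r\omega)^2\leq8h\int_r^R(\partial_ru(t,s\omega))^2s^{N-1}\,ds\\
+2R\int_R^{+\infty}(\partial_ru(t,s\omega))^2s^{N-1}\,ds.
\end{multline*}
Integrating in $\omega$ and $r$ and using \eqref{far}, we bound the left-hand side of \eqref{L2} by $4h(8hM^2+6T\delta)$. Since $T\delta=h$, the claim follows.

\EMPH{Step 2. Three identities}
Define
$$\phi(t,x)=\int_{-\infty}^{r-t}\chi^2\Big(\frac sh\Big)\,ds,\qquad X=\phi\,\frac xr,\qquad\psi(t,x)=\chi^2\Big(\frac{r-t}{h}\Big).$$
These weights vanish for $r\leq T/2$, and $\psi(t)$ is supported in $\Sigma_t$. They satisfy the assumptions of Lemma \ref{L:identities} on $[T,2T]$, and
\begin{gather}
\notag
\partial_r\phi=-\partial_t\phi=\psi,\qquad\partial_t\psi=-\partial_r\psi,\\
\notag
\partial_kX_j=\psi\,\frac{x_jx_k}{r^2}+\frac\phi r\Big(\delta_{jk}-\frac{x_jx_k}{r^2}\Big),\\
\label{weights}
0\leq\phi\leq4h,\qquad\frac\phi r\leq8\delta,\qquad|\partial_r\psi|\lesssim\frac{\sqrt\psi}{h}.
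\end{gather}
Consider the nonnegative quantities
$$a(t)=\int\psi\,(\partial_+u)^2,\qquad b(t)=\int\psi\,|\nang u|^2,\qquad c(t)=\int\psi\,|u|^{2^*}.$$
Lemma \ref{L:identities}, with $\iota=+1$, gives
\begin{align}
\label{V1}
\frac{d}{dt}\int\phi\,e&=-\int\psi\,\big(e+\partial_tu\,\partial_ru\big)=-\frac a2-\frac b2+\frac{c}{2^*},\\
\label{V2}
\frac{d}{dt}\int\phi\,\partial_tu\,\partial_ru&=-\int\psi\,\big(\partial_tu\,\partial_ru+(\partial_ru)^2+\ell\big)\\
\notag
&\qquad-\int\frac\phi r\,\big(|\nang u|^2+(N-1)\ell\big)\\
\notag
&=-\frac a2+\frac b2-\frac{c}{2^*}+\OOO(\delta),\\
\label{V3}
\frac{d}{dt}\int\psi\,u\,\partial_tu&=c-b+\int\big(\psi\,(\partial_tu-\partial_ru)-u\,\partial_r\psi\big)\,\partial_+u\\
\notag
&=c-b+\OOO(\sqrt a).
\end{align}
The error in \eqref{V2} is estimated by \eqref{bounded} and \eqref{weights}. The error in \eqref{V3} is estimated by the Cauchy--Schwarz inequality, together with \eqref{bounded}, \eqref{L2} and \eqref{weights}.

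\EMPH{Step 3. Averaging in time}
By the same bounds, each of the three integrals differentiated in \eqref{V1}--\eqref{V3} is $\OOO(h)$. The mean of its derivative over $[T,2T]$ is therefore $\OOO(h/T)=\OOO(\delta)$. Let $\overline a$, $\overline b$, $\overline c$ be the means of $a$, $b$, $c$ over $[T,2T]$. The sum and the difference of \eqref{V1} and \eqref{V2} give
$$\overline a=\OOO(\delta),\qquad\overline b-\frac{N-2}{N}\,\overline c=\OOO(\delta).$$
Since the mean of $\sqrt a$ is at most $\sqrt{\overline a}$, \eqref{V3} gives
$$\overline c-\overline b=\OOO(\sqrt\delta).$$
Adding the last two relations, we find $\frac2N\overline c=\OOO(\sqrt\delta)$. Thus $\overline a+\overline b+\overline c\lesssim\sqrt\delta$, and there is $t_0\in[T,2T]$ with $(a+b+c)(t_0)\lesssim\sqrt\delta$.

Recall that $\psi=1$ for $|r-t|\leq h$. Moreover, $\int_{\Sigma_{t_0}}u(t_0)^2/r^2\lesssim\delta^2$ by \eqref{L2}. Together with \eqref{far}, this yields
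\begin{equation}
\label{goodtime}
\int_{r>t_0-h}\rho(\vec u(t_0))\,dx\lesssim\sqrt\delta.
\end{equation}

\EMPH{Step 4. Truncation}
Let
$$U(t,x)=\zeta\Big(\frac{r-t}{h}\Big)u(t,x),\qquad(f,g)=\big(U(t_0),\partial_tU(t_0)\big).$$
Since $h>2|A|$ and $t_0\geq4h$, we have $t_0>|A|$ and \eqref{agree}. By \eqref{L2},
$$\|(f,g)\|_{\HHH}\lesssim M+h^{-1}\|u(t_0)\|_{L^2(\Sigma_{t_0})}\lesssim1.$$
This defines $K$, which does not depend on $\delta$ or $A$. Finally, the cutoff is annihilated by $\partial_+$ and by $\nang$, so that
$$g+\partial_rf=\zeta\Big(\frac{r-t_0}{h}\Big)\partial_+u(t_0),\qquad\nang f=\zeta\Big(\frac{r-t_0}{h}\Big)\nang u(t_0).$$
Hence $\rho(f,g)\leq\rho(\vec u(t_0))$, and $\rho(f,g)=0$ for $r\leq t_0-h$. By \eqref{goodtime}, $\int\rho(f,g)\lesssim\sqrt\delta$. Choosing $\delta$ small in terms of $\eps$, $M$ and $N$, we obtain \eqref{outgoing}.
\end{proof}

\section{Choice of the radiation term and end of the proof}
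\label{S:end}
Let $u$ satisfy the assumptions of Theorem \ref{T:main}. Take $K$ from Proposition \ref{P:outgoing}, and then $\eps=\eps(K)$ from Proposition \ref{P:scatter}. Set $K'=K+C\eta_0^p$, with $C$ as in Theorem \ref{T:Cauchy} \eqref{I:small}.

\EMPH{Step 1. A fixed cone}
Let $A\in\RR$, and let $t_0$ and $(f,g)$ be given by Proposition \ref{P:outgoing}. Let $u^A$ be the solution of the focusing equation with data $(f,g)$ at time $t_0$. By Proposition \ref{P:scatter} and Theorem \ref{T:Cauchy} \eqref{I:small}, $u^A$ exists for all $t\geq t_0$, and there is a solution $v^A_{\lin}$ of \eqref{LW} with
\begin{equation}
\label{onecone}
\lim_{t\to+\infty}\big\|\vec u^A(t)-\vec v_{\lin}^A(t)\big\|_{\HHH}=0,\qquad\big\|\vec v^A_{\lin}(0)\big\|_{\HHH}\leq K'.
\end{equation}
By \eqref{agree} and Theorem \ref{T:Cauchy} \eqref{I:FSP}, $u=u^A$ for $t\geq t_0$ and $|x|>t+A$. In view of \eqref{decay}, \eqref{onecone} and the Hardy and Sobolev inequalities,
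\begin{equation}
\label{lower}
\lim_{t\to+\infty}\int_{|x|>t+A}\Big(\frac{u(t)^2}{|x|^2}+|u(t)|^{2^*}\Big)\,dx=0.
\end{equation}

\EMPH{Step 2. All cones}
For $A\in\RR$, let $\CCC_A$ be the set of $(v_0,v_1)\in\HHH$ such that $\|(v_0,v_1)\|_{\HHH}\leq K'$ and
$$\lim_{t\to+\infty}\big\|\nabla_{t,x}\big(u(t)-S_{\lin}(t)(v_0,v_1)\big)\big\|_{L^2(\{|x|>t+A\})}=0.$$
By Step 1, $\CCC_A$ contains $\vec v_{\lin}^A(0)$, so it is not empty. It is bounded and convex, and it is closed because $\vec S_{\lin}(t)$ is unitary. It is therefore weakly compact in the Hilbert space $\HHH$.

Since $\CCC_A\subset\CCC_{A'}$ for $A\leq A'$, the sets $\CCC_A$, $A\in\RR$, have a common point $(v_0,v_1)$. By \eqref{lower}, the free wave $v_{\lin}(t)=S_{\lin}(t)(v_0,v_1)$ satisfies \eqref{conclusion} for every $A\in\RR$. This proves Theorem \ref{T:main}.\qed

\appendix
\section{Conservation laws in the energy space}
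\label{A:identities}
We prove Lemma \ref{L:identities}. Let $F=\iota|u|^{p-1}u$, which belongs to $L^1(I,L^2)$. Let $u_n$ and $F_n$ be the convolutions in $x$ of $u$ and $F$ with a smooth approximate identity. Then $\partial_t^2u_n-\Delta u_n=F_n$, $\vec u_n\to\vec u$ in $C^0(I,\HHH)$, and $F_n\to F$ in $L^1(I,L^2)$. Multiply the equation for $u_n$ by $\partial_tu_n$, $\partial_ju_n$ and $u_n$ in turn, and let $n\to\infty$. In the sense of distributions,
\begin{align*}
\tfrac12\partial_t\big((\partial_tu)^2+|\nabla u|^2\big)&=\Div(\partial_tu\,\nabla u)+F\,\partial_tu,\\
\partial_t(\partial_tu\,\partial_ju)&=\Div(\partial_ju\,\nabla u)+\tfrac12\partial_j\big((\partial_tu)^2-|\nabla u|^2\big)+F\,\partial_ju,\\
\partial_t(u\,\partial_tu)&=\Div(u\,\nabla u)+(\partial_tu)^2-|\nabla u|^2+Fu.
\end{align*}

Next, $F\,\nabla_{t,x}u=\frac{\iota}{2^*}\nabla_{t,x}|u|^{2^*}$. To see this, apply the chain rule in $H^1_{\mathrm{loc}}$ to $G_k(u)$, where $G_k(y)=\int_0^y\min(|s|,k)^p\operatorname{sgn}(s)\,ds$ is $C^1$ and Lipschitz. Then let $k\to\infty$ by dominated convergence, using that $|u|^{2^*}$ and $|u|^p|\nabla_{t,x}u|$ are integrable on $I\times\RR^N$. The three identities become
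\begin{align*}
\partial_te&=\Div(\partial_tu\,\nabla u),\\
\partial_t(\partial_tu\,\partial_ju)&=\Div(\partial_ju\,\nabla u)+\partial_j\ell,\\
\partial_t(u\,\partial_tu)&=\Div(u\,\nabla u)+(\partial_tu)^2-|\nabla u|^2+\iota|u|^{2^*}.
\end{align*}
Testing them against $\phi$, $X_j$ and $\psi$ gives \eqref{id1}--\eqref{id3} when the weights have compact support in $x$.

In general, multiply the weights by $\chi(r/R)$, with $\chi$ as in Section \ref{S:virial}, integrate between two times, and let $R\to+\infty$. By the assumptions on the weights and Hardy's inequality, the terms containing a derivative of the cutoff are $\OOO(1/R)$. The other terms converge by dominated convergence. The right-hand sides of \eqref{id1}--\eqref{id3} are continuous in $t$, so the identities hold at every time.\qed

\end{document}
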